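\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,xcolor,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fkD}{\mathfrak{D}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eb}{\overline{\mathbf{e}}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
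\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\SetTab}{\mathsf{SetTab}}
\newcommand{\Binf}{\SetTab_n(\infty)}
\newcommand{\Row}{\mathsf{Vec}}
\newcommand{\BZL}{\mathrm{BZL}}
\newcommand{\sqgln}{\sqrt{\mathfrak{gl}_n}}
\newcommand{\half}{\tfrac12}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\begin{document}
\title{Reduced words and the square root of $\cB(\infty)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marberg and Scrimshaw constructed a square root of $\cB(\infty)$ from set-valued tableaux. They gave it a Lusztig parameterization and a polyhedral model, both tied to one reduced word for the longest permutation. We extend the Lusztig parameterization to every reduced word, using a half-integer version of Lusztig's braid move. In each of these coordinate systems the Demazure subcrystals are unions of coordinate faces, and this yields a formula for all of their characters. We also determine exactly which reduced words admit a polyhedral model, allowing arbitrary square roots of the elementary crystals as tensor factors. For $n\geq5$ these words form a family strictly between the previously known class and its full commutation class.
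\end{abstract}

\tableofcontents

\section{Introduction}

Marberg and Scrimshaw \cite{MS} recently defined a $K$-theoretic counterpart $\Binf$ of Kashiwara's crystal $\cB(\infty)$. They gave it two systems of coordinates, modeled on the Lusztig parameterization and on the polyhedral realization. Classically both exist for every reduced word of the longest element $w_0\in S_n$, but the versions in \cite{MS} rely on one particular word. This article determines how far each of them extends.

\subsection{Classical background}

Let $\ii=(i_1,\dots,i_N)$ be a reduced word for $w_0$. Lusztig \cite{Lusztig} attaches to $\ii$ a bijection from $\cB(\infty)$ to $\ZZ_{\geq0}^N$, with one coordinate for each positive root. The two extreme coordinates belong to simple roots. One is the value of a statistic $\varepsilon_k$, and $f_k$ acts by raising it. The other is the value of one of the statistics $\varepsilon_k^*$ that cut out the finite crystals $\cB(\lambda)$. A braid move on $\ii$ changes three coordinates by the map
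\begin{equation}\label{eq:classical}
(A,B,C)\mapsto\bigl(A+B-\min(A,C),\ \min(A,C),\ B+C-\min(A,C)\bigr).
\end{equation}
For one choice of $\ii$, the coordinates count the letters in the rows of a tableau \cite{CT}.

The same word gives an embedding of $\cB(\infty)$ into a tensor product of $N$ elementary crystals, the $m$-th of which is an infinite $i_m$-string \cite{Kashiwara}. Its image is the polyhedral realization of Nakashima and Zelevinsky \cite{NZ}.

\subsection{The $K$-theoretic setting}

Yu \cite{Yu} found raising and lowering operators on the set $\SetTab_n(\lambda)$ of semistandard set-valued tableaux of shape $\lambda$, and proved that the resulting Demazure subcrystals have Lascoux polynomials as characters. Such structures were named \defn{square root crystals} in \cite{MT} and studied further in \cite{MTY}. The crystal $\Binf$ is the direct limit of Yu's crystals. A queer analog of this limit appears in \cite{Marberg}.

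The coordinates in \cite{MS} use the word
\[
\BZL=(n-1,\ \ n-2,n-1,\ \ \dots,\ \ 1,2,\dots,n-1).
\]
By \cite[Thm.~4.7]{MS}, the elements of $\Binf$ are parametrized by triangular arrays with entries in $\HH:=\half\ZZ_{\geq0}$. By \cite[Thm.~4.19]{MS}, the crystal embeds into the tensor product of \defn{looped path crystals} taken along $\BZL$. This embedding persists on the \defn{restricted commutation class} of $\BZL$, in which only letters differing by at least $3$ may be commuted. Some failures outside that class are exhibited in \cite[\S5.1]{MS}, where it is suggested that no other word gives such an embedding. The characters of the Demazure subcrystals $\Binf_w$ are left open in \cite[Prob.~4.9]{MS}.

\subsection{Main results}

Our first result (Theorem~\ref{thm:lusztig}) is a Lusztig parameterization $L_\ii\colon\Binf\to\HH^N$ for every reduced word $\ii$. It recovers \cite[Thm.~4.7]{MS} when $\ii=\BZL$, and it restricts to Lusztig's parameterization on $\cB(\infty)$. As in the classical case, one extreme coordinate describes a crystal operator and the other controls membership in $\SetTab_n(\lambda)$. The construction uses an extension of \eqref{eq:classical} to a bijection of $\HH^3$.

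Whether an element lies in $\Binf_w$ depends only on which coordinates of its Lusztig datum vanish (Theorem~\ref{thm:demazure}). This solves \cite[Prob.~4.9]{MS}. We get a positive character formula for each reduced word (Corollary~\ref{cor:char}), and from it the identity
\[
\ch\bigl(\Binf_w\bigr)=\ch\bigl(\cB(\infty)_w\bigr)\Big|_{x_p\mapsto x_p/(1+\beta x_p)}\qquad\text{for all }w\in S_n.
\]
Classical Demazure crystals were described through vanishing Lusztig data by Naito and Sagaki \cite{NS}; see also \cite{Dykes,Fujita}. In $K$-theory, the closest earlier work is that of Presnova and Smirnov \cite{PS}, who express Lascoux polynomials using cells in faces of Gelfand--Zetlin polytopes. Smirnov \cite{Smirnov} matches the contributing cells with set-valued tableaux.

The polyhedral model does not extend to all words, and we find its exact range (Theorem~\ref{thm:poly}). With looped path crystals as factors, the restricted commutation class of $\BZL$ is the whole answer, as \cite{MS} suggests. However, paths with loops of the other adjacent color give models for many more words. We characterize these words by an explicit condition and describe the images by inequalities. We then prove that no other word has a model, whatever square roots of the elementary crystals are used as factors.

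Finally, we show that for $n\geq4$ no choice of Lusztig parameterizations of $\Binf$ makes every braid move act on three coordinates only (Proposition~\ref{prop:nonlocal}). This is why the moves defining $L_\ii$ are performed in a prescribed order.

\subsection{Outline}

Section~\ref{sec:prelim} collects what we need from \cite{MS}. Section~\ref{sec:lusztig} treats Lusztig parameterizations and Demazure crystals. Section~\ref{sec:poly} classifies the polyhedral models. Section~\ref{sec:limits} discusses the failure of locality.

\section{Square root crystals}\label{sec:prelim}

\subsection{Conventions}

Fix $n\geq2$ and let $N=\binom n2$. Write $[p,q]=\{p,\dots,q\}$, $[q]=[1,q]$, and $z_+=\max(z,0)$. The weight lattice has orthonormal basis $\e_0,\e_1,\dots,\e_n$. Set $\alpha_k=\e_k-\e_{k+1}$ and $\eb_p=\e_p-\e_0$. In characters, $x^{\e_p}=x_p$ and $x^{-\e_0}=\beta$.

\begin{definition}[{\cite[Def.~3.1]{MS}}]
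A \defn{$\sqgln$-crystal} is a set $\cB$ with a weight map $\wt$, operators $e_k,f_k\colon\cB\to\cB\sqcup\{\zero\}$, and statistics $\varepsilon_k\colon\cB\to\half\ZZ\sqcup\{-\infty\}$ and $\varphi_k=\varepsilon_k+\langle\wt,\alpha_k\rangle$ for $k\in[n-1]$. One requires that $f_kb=c$ if and only if $e_kc=b$. For such an \defn{arrow} $b\xrightarrow{k}c$, one requires that $\varepsilon_k(c)=\varepsilon_k(b)+\half$ is finite and
\begin{equation}\label{eq:step}
\wt(c)-\wt(b)=\begin{cases}\eb_{k+1}&\text{if }\varepsilon_k(b)\in\ZZ,\\-\eb_k&\text{if }\varepsilon_k(b)\notin\ZZ.\end{cases}
\end{equation}
\end{definition}

The \defn{defect} of $b$ is $-\langle\wt(b),\e_0\rangle$. It rises by one in the first case of \eqref{eq:step} and falls by one in the second. An \defn{embedding} is an injection that preserves weights, statistics, and arrows.

We use the tensor product of \cite[\S2.3]{MS}. Weights add, and for $b=b_1\otimes\cdots\otimes b_\ell$ we put
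\begin{equation}\label{eq:nu}
\nu_k^m(b)=\varepsilon_k(b_m)-\sum_{l>m}\langle\wt(b_l),\alpha_k\rangle.
\end{equation}
Then $\varepsilon_k(b)=\max_m\nu^m_k(b)$, and $f_k$ acts on the leftmost factor attaining the maximum. In particular, $f_k$ acts on the left factor of $b\otimes c$ exactly when $\varepsilon_k(b)\geq\varphi_k(c)$. A tensor product of embeddings is an embedding.

\subsection{The direct limit}

An \defn{$r$-row} is a sequence of nonempty subsets of $[r,n]$, called \defn{boxes}, that is infinite to the left. All but finitely many boxes must equal $\{r\}$, and the maximum of each box must be at most the minimum of the next. The row is \defn{trivial} if all boxes equal $\{r\}$. Let $m_q$ be the number of boxes containing $q$, and for $q>r$ set
\[
a_{rq}=\begin{cases}m_q-\half&\text{if $q$ is a non-minimal element of some box},\\m_q&\text{otherwise}.\end{cases}
\]
Thus $\ce{a_{rq}}=m_q$, while $\fl{a_{rq}}$ counts the boxes with minimum $q$. These numbers identify the set $\Row_r$ of $r$-rows with $\HH^{n-r}$.

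The crystal structure on $\Row_r$ from \cite[\S4.1]{MS} is as follows. The weight is $\sum_{q>r}(\ce{a_{rq}}\eb_q-\fl{a_{rq}}\eb_r)$, and $\varepsilon_k=-\infty$ for $k<r$. For $k\geq r$, the statistic $\varepsilon_k$ equals $m_{k+1}-\half$ if some box contains both $k$ and $k+1$, and equals $m_{k+1}$ otherwise. The operator $f_k$ finds the last box $S$ containing $k$. It adds $k+1$ to $S$ if $k+1\notin S$, and removes $k$ from $S$ if $k+1\in S$. It returns $\zero$ if there is no such box. In particular $\varepsilon_r=a_{r,r+1}$, and $f_r$ adds $\half$ to this entry.

For $T\in\SetTab_n(\lambda)$, pad row $r$ on the left with boxes $\{r\}$ to get $R_r\in\Row_r$, and put $[T]=R_{n-1}\otimes\cdots\otimes R_1$.

\begin{theorem}[{\cite[\S3.4 and Thm.~4.7]{MS}}]\label{thm:MS}
The maps $T\mapsto[T]$ identify the direct limit $\Binf$ with $\Row_{n-1}\otimes\cdots\otimes\Row_1$. On each $\SetTab_n(\lambda)$ this map is injective and commutes with every $e_k$. No $f_k$ sends an element of $\Binf$ to $\zero$, and every element is reached by lowering operators from the element $u_\infty$ whose rows are trivial.
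\end{theorem}

We therefore view $\SetTab_n(\lambda)$ as a subset of $\Binf$, and an element of $\Binf$ as an array $(a_{rq})_{1\leq r<q\leq n}$. The elements of defect zero are the integer arrays, and we call them \defn{classical}. They form the crystal $\cB(\infty)$ under the operators $f_k^2$. For $r\in[n-1]$ define
\begin{equation}\label{eq:star}
\varepsilon_r^*(b)=\max_{r<q\leq n}\Bigl(\ce{a_{rq}}+\sum_{s>q}\bigl(\fl{a_{rs}}-\fl{a_{r+1,s}}\bigr)\Bigr).
\end{equation}

\begin{lemma}\label{lem:star}
\leavevmode
\begin{enumerate}
\item[(a)] An element $b$ lies in $\SetTab_n(\lambda)$ if and only if $\varepsilon_r^*(b)\leq\lambda_r-\lambda_{r+1}$ for all $r\in[n-1]$.
\item[(b)] As a function on $\Row_2\otimes\Row_1$, the statistic $\varepsilon_1^*$ is constant on $k$-strings for all $k\geq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
In row $r$, the number of boxes with minimum greater than $q$ is $K_{rq}=\sum_{s>q}\fl{a_{rs}}$. For $q>r$, the number with maximum at least $q$ is $M_{rq}=\max_{s\geq q}(\ce{a_{rs}}+K_{rs})$. Since $K_{r+1,q}$ weakly decreases with $q$, we have $\varepsilon_r^*=\max_{q>r}(M_{rq}-K_{r+1,q})$.

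Suppose each row $r$ has at most $\lambda_r$ boxes other than $\{r\}$, and keep its last $\lambda_r$ boxes. The columns of the resulting filling increase strictly if and only if $\lambda_{r+1}-K_{r+1,q}\leq\lambda_r-M_{rq}$ for all $q>r$. These are the inequalities in (a). The ones with $q=r+1$ also imply $M_{r,r+1}\leq\lambda_r$, by descending induction on $r$. This proves (a).

By (a), we have $\varepsilon_1^*(R_2\otimes R_1)\leq d$ exactly when the two rows come from a tableau of shape $(M+d,M)$ for all large $M$. Splitting along rows identifies the tableaux of this shape with a union of connected components of $\SetTab_n((M))\otimes\SetTab_n((M+d))$, by \cite[Lem.~3.26 and Cor.~3.27]{MS}. For $k\geq3$ the operators $e_k$ and $f_k$ act there as they do on $\Row_2\otimes\Row_1$, so (b) follows.
\end{proof}

\section{Lusztig parameterizations}\label{sec:lusztig}

In this section we extend \eqref{eq:classical} to half-integers and use it to move the arrays of Theorem~\ref{thm:MS} to any reduced word. The link between braid moves and the tensor product rule is known in the classical case; see \cite{CT,SST}.

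\subsection{A half-integer braid move}

For $\sigma,\eta\in\HH$ with $\eta\leq\ce\sigma$, define
\[
\langle\sigma;\eta\rangle=\begin{cases}(\sigma-\fl\eta,\ \eta)&\text{if }\eta<\ce\sigma,\\(0,\ \sigma)&\text{if }\eta=\ce\sigma.\end{cases}
\]
Every $(A,B)\in\HH^2$ has this form in exactly one way: it is $\langle A+\fl B;B\rangle$ if $A>0$, and $\langle B;\ce B\rangle$ if $A=0$. If $(A,B)=\langle\sigma;\eta\rangle$ then
\begin{equation}\label{eq:round}
\fl A+\fl B=\fl\sigma,\qquad\ce A=\ce\sigma-\fl\eta,\qquad\ce B=\ce\eta.
\end{equation}
This notation describes the strings in $\Row_r$. If $k>r$ and $(a_{rk},a_{r,k+1})=\langle\sigma;\eta\rangle$, then $\varepsilon_k=\eta$ and $\varphi_k=\ce\sigma-\eta$. When $\varphi_k>0$, the operator $f_k$ replaces the pair by $\langle\sigma;\eta+\half\rangle$ and fixes the other entries.

\begin{definition}[Braid move]
Given $(A,B,C)\in\HH^3$, write $(A,B)=\langle\sigma;\eta\rangle$ and $\phi=\ce\sigma-\eta$. Define $\rho(A,B,C)=(A',B',C')$ by
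\[
\eta'=\eta+(\phi-C)_+,\qquad(B',A')=\langle\sigma;\eta'\rangle,\qquad C'=\eta+(C-\phi)_+.
\]
\end{definition}

Note the reversed order in $(B',A')$. On integer triples we have $\sigma=A+B$, $\eta=B$, and $\phi=A$, so $\rho$ restricts to \eqref{eq:classical}.

\begin{lemma}\label{lem:rho}
The map $\rho$ is a bijection of $\HH^3$ with the following properties.
\begin{enumerate}
\item[(a)] It preserves each of $\fl A+\fl B$, $\ce A-\fl C$, and $\ce B+\ce C$.
\item[(b)] One has $\ce{A'}=\max(\ce B,\ \ce A+\fl B-\fl C)$.
\item[(c)] One has $AC=0\Leftrightarrow B'=0$ and $B=0\Leftrightarrow A'C'=0$. Moreover, $A=B=0\Leftrightarrow A'=B'=0$ and $B=C=0\Leftrightarrow B'=C'=0$.
\item[(d)] Let $r<k$, $R\in\Row_r$, and $c\in\Row_{n-1}\otimes\cdots\otimes\Row_{r+1}$. Take $(A,B,C)=(a_{rk},a_{r,k+1},\varepsilon_k(c))$. Then $\varepsilon_k(c\otimes R)=C'$, and applying $f_k$ to $c\otimes R$ does not change $A'$ or $B'$.
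\end{enumerate}
\end{lemma}

\begin{proof}
The inverse is given by $\eta=\min(\eta',C')$ and $C=\ce\sigma-\eta+C'-\eta'$.

If $C\geq\phi$, then $(A',B')=(B,A)$ and $C'=C+\ce B-\ce A$. If $C\leq\phi$, then $C'=\eta$ and $\eta'=\ce\sigma-C$, so $\ce{B'}=\ce C$ and $\ce{A'}=\ce\sigma-\fl C$. In both cases (a) follows from \eqref{eq:round}.

Next, $\ce{A'}=\ce{\eta'}=\max(\ce B,\ce\sigma-\fl C)$. This gives (b) when $A>0$. When $A=0$, both sides of (b) equal $\ce B$.

The first entry of $\langle\sigma;\eta\rangle$ vanishes exactly when $\eta=\ce\sigma$, and the second exactly when $\eta=0$. So the first two claims in (c) follow from $\ce\sigma-\eta'=\min(\phi,C)$ and $\eta=\min(\eta',C')$. Both sides of the third say that $\sigma=0$. The fourth follows from (a).

In (d), the equality $\varepsilon_k(c\otimes R)=C'$ is the tensor product rule. If $C\geq\phi$, then $f_k$ raises $C$ by $\half$, and $\eta'=\eta$ before and after. If $C<\phi$, then $f_k$ raises $\eta$ by $\half$, and $\eta'=\ce\sigma-C$ before and after.
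\end{proof}

\subsection{Arbitrary reduced words}

Let $\ii=(i_1,\dots,i_N)$ be a reduced word for $w_0$, and let $\gamma_m=s_{i_1}\cdots s_{i_{m-1}}\alpha_{i_m}$. We abbreviate the positive root $\e_p-\e_q$ to the pair $pq$, and we order the pairs by
\[
\gamma_N\prec\cdots\prec\gamma_2\prec\gamma_1.
\]
This is the order in which pairs of values are exchanged when adjacent transpositions in positions $n-i_N,\dots,n-i_1$ are applied to $12\cdots n$. In particular $\gamma_N=\alpha_{n-i_N}$ and $\gamma_1=\alpha_{i_1}$.

For $r<p<q$, either $rp\prec rq\prec pq$ or $pq\prec rq\prec rp$. In the second case the triple $(r,p,q)$ is \defn{inverted}. A commutation in $\ii$ swaps two consecutive disjoint pairs, and a braid move reverses three consecutive pairs $rp,rq,pq$. Two words lie in the same commutation class exactly when they have the same inverted triples; see \cite{Ziegler}. For $\BZL$ the order $\prec$ is lexicographic and no triple is inverted.

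\begin{definition}[Lusztig datum]\label{def:L}
Let $\rho_{rpq}$ act on arrays by applying $\rho$ to $(a_{rp},a_{rq},a_{pq})$. List the inverted triples $(r,p,q)$ of $\ii$ by decreasing $r$, and for fixed $r$ by increasing $pq$ under $\prec$. The array $L_\ii(b)$ is obtained from the array of $b\in\Binf$ by applying the moves $\rho_{rpq}$ in this order. We call the moves with first index $r$ \defn{stage $r$}.
\end{definition}

\begin{lemma}\label{lem:path}
There is a sequence of commutations and braid moves from $\BZL$ to $\ii$ whose braid moves invert the triples in the order listed in Definition~\ref{def:L}.
\end{lemma}

\begin{proof}
Before stage $r$, we may assume by induction that the current order begins with the pairs having smaller entry at most $r$, listed lexicographically, and ends with the pairs in $[r+1,n]$, listed by $\prec$. Call one of the latter pairs $pq$ \emph{early} if $(r,p,q)$ is inverted in $\ii$, and \emph{late} otherwise. If an early pair and a late pair share an element $s$, then under $\prec$ the first precedes $rs$ and the second follows $rs$. So commutations bring all early pairs in front of all late pairs.

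The early pairs now form a sequence of adjacent exchanges in the list $r+1,\dots,n$. Move them one at a time through the block of pairs $(r,r+1),\dots,(r,n)$. When the turn of $pq$ comes, the pairs $rp,rq$ are adjacent in the block. Hence $pq$ passes through by commutations and one braid move, which exchanges $rp$ and $rq$. At the end, the order on pairs in $[r,n]$ has the same inverted triples as the restriction of $\prec$, so further commutations complete the inductive step.
\end{proof}

\begin{theorem}[Lusztig parameterization for all reduced words]\label{thm:lusztig}
For each reduced word $\ii$ of $w_0$, the map $L_\ii\colon\Binf\to\HH^N$ is a bijection that depends only on the commutation class of $\ii$. If $L_\ii(b)=(l_{pq})$, then the following hold.
\begin{enumerate}
\item[(a)] The weight of $b$ is $\sum_{p<q}(\ce{l_{pq}}\eb_q-\fl{l_{pq}}\eb_p)$.
\item[(b)] If $\gamma_N=\alpha_k$, then $\varepsilon_k(b)=l_{k,k+1}$, and $f_k$ adds $\half$ to this coordinate and fixes all others.
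\item[(c)] If $\gamma_1=\alpha_k$, then $\varepsilon_k^*(b)=\ce{l_{k,k+1}}$.
\item[(d)] The coordinates indexed by $\gamma_m,\dots,\gamma_N$ depend only on $b$ and $(i_m,\dots,i_N)$.
\item[(e)] If $b$ is classical, then $L_\ii(b)$ is its usual Lusztig datum for the order $\prec$.
\end{enumerate}
\end{theorem}

\begin{proof}
The map is a composition of bijections. Two moves in one stage commute if their pairs $pq$ are disjoint, so only the commutation class matters. Part (a) holds for $\BZL$, and each move preserves the formula by Lemma~\ref{lem:rho}(a). Part (e) holds for $\BZL$ by \cite{CT}, and then in general by Lemma~\ref{lem:path}, since $\rho$ extends \eqref{eq:classical}.

\smallskip
\emph{Part (d).} Let $I$ be an initial segment of $\prec$. Call a move $\rho_{rpq}$ \emph{inner} if $pq\in I$, and \emph{outer} otherwise. An outer move involves no entry indexed by $I$, since $pq\prec rq\prec rp$. Any inner move performed after it belongs to a stage $r'<r$, so it involves two entries of row $r'$ and one entry indexed by $I$. The two moves therefore commute, and we may perform all inner moves first. The list of inner moves is determined by the ordered set $I$, which proves (d).

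\smallskip
\emph{Part (b).} Take $I=\{\alpha_k\}$. The inner moves are $\rho_{r,k,k+1}$ for $r=k-1,\dots,1$, and the outer moves do not involve the entry $a_{k,k+1}$. On $\Row_{n-1}\otimes\cdots\otimes\Row_k$ we have $\varepsilon_k=a_{k,k+1}$, and $f_k$ changes only this entry. By Lemma~\ref{lem:rho}(d), this remains true each time we adjoin a factor $\Row_r$ and apply $\rho_{r,k,k+1}$.

\smallskip
\emph{Part (c).} No triple $(r,k,k+1)$ is inverted, so the stages $r<k$ do not affect $a_{k,k+1}$. After discarding the first $k-1$ rows we may assume that $k=1$. Every triple $(1,2,q)$ is then inverted. Let $X$ be the set of pairs $pq$ with $(2,p,q)$ inverted. Such a pair has $pq\prec2p\prec1p$, so $(1,p,q)$ is also inverted. As in Lemma~\ref{lem:path}, we may reorder stage $1$ so that it treats $X$ first, then the pairs $2q$, and then the rest. The last group does not involve $a_{12}$. Also, $\rho_{1pq}$ commutes with $\rho_{2p'q'}$ when $pq\neq p'q'$. So we may interleave stages $2$ and $1$, applying $\rho_{2pq}$ and then $\rho_{1pq}$ for each $pq\in X$ in turn.

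During this process, let $\pi_3,\dots,\pi_n$ be obtained from $3,\dots,n$ by exchanging the pairs treated so far, and put
\[
R_1=(a_{12},a_{1\pi_3},\dots,a_{1\pi_n})\in\Row_1,\qquad R_2=(a_{2\pi_3},\dots,a_{2\pi_n})\in\Row_2.
\]
Initially these are the first two rows of $b$. The next pair is $(p,q)=(\pi_m,\pi_{m+1})$ for some $m\geq3$. Write $C=a_{pq}$. The move $\rho_{2pq}$ applies $f_m$ to $R_2$ exactly $2(\varphi_m(R_2)-C)_+$ times, and replaces $C$ by
\[
C'=\varepsilon_m(R_2)+(C-\varphi_m(R_2))_+.
\]
Then $\rho_{1pq}$ applies $f_m$ to $R_1$ exactly $2(\varphi_m(R_1)-C')_+$ times. On the other hand, powers of $f_m$ act on $R_2\otimes R_1$ first through $R_1$, for $2(\varphi_m(R_1)-\varepsilon_m(R_2))_+$ steps, and afterwards through $R_2$. We have $C'\geq\varepsilon_m(R_2)$, with equality if $R_2$ is changed. So the two moves together apply a power of $f_m$ to $R_2\otimes R_1$. By Lemma~\ref{lem:star}(b), the value $\varepsilon_1^*(R_2\otimes R_1)$ stays equal to $\varepsilon_1^*(b)$.

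Once $X$ is exhausted, the moves $\rho_{1,2,\pi_m}$ are applied for $m=3,\dots,n$. By Lemma~\ref{lem:rho}(b), each replaces $\ce{a_{12}}$ by
\[
\max\bigl(\ce{a_{1\pi_m}},\ \ce{a_{12}}+\fl{a_{1\pi_m}}-\fl{a_{2\pi_m}}\bigr).
\]
The final value is the expression \eqref{eq:star} for $\varepsilon_1^*(R_2\otimes R_1)$.
\end{proof}

\begin{example}
Let $n=3$. Suppose the first row of $b$ ends with $\{1,3\}$ and the second row is trivial. Then $L_{(2,1,2)}(b)=(0,\half,0)$ and $L_{(1,2,1)}(b)=(\half,0,1)$, with coordinates listed as $12,13,23$. From the second array we read off $\varepsilon_2(b)=1$ and $\varepsilon_1^*(b)=1$.
\end{example}

\subsection{Demazure crystals}

For a subset $X$ of a crystal, let $\fkD_kX=\{b\mid e_k^mb\in X\text{ for some }m\geq0\}$. If $w=s_{k_1}\cdots s_{k_\ell}$ is reduced, then $\Binf_w=\fkD_{k_1}\cdots\fkD_{k_\ell}\{u_\infty\}$. The subset $\SetTab_n(\lambda)_w$ is defined in the same way inside $\SetTab_n(\lambda)$. By Theorem~\ref{thm:MS}, it equals $\SetTab_n(\lambda)\cap\Binf_w$.

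Write $\circ$ for the Demazure product and $\leq$ for Bruhat order. For $Z\subseteq[N]$, let $\delta_\ii(Z)$ be the Demazure product of the subword $(i_m)_{m\in Z}$. Thus $v\leq\delta_\ii(Z)$ exactly when this subword contains a reduced word for $v$.

\begin{theorem}\label{thm:demazure}
Let $\ii$ be any reduced word for $w_0$, and let $Z_\ii(b)$ be the set of $m\in[N]$ such that $L_\ii(b)$ vanishes at $\gamma_m$. For every partition $\lambda$, and for $\lambda=\infty$, one has
\[
\SetTab_n(\lambda)_w=\bigl\{b\in\SetTab_n(\lambda)\ \big|\ w^{-1}w_0\leq\delta_\ii(Z_\ii(b))\bigr\}.
\]
\end{theorem}

\begin{proof}
It suffices to treat $\lambda=\infty$. We first check that $\delta(b):=\delta_\ii(Z_\ii(b))$ is independent of $\ii$. A braid move in Lemma~\ref{lem:path} replaces letters $(i,j,i)$ carrying entries $(C,B,A)$ by letters $(j,i,j)$ carrying $(A',B',C')$. Consider the Demazure product of those letters among the three that carry $0$. By Lemma~\ref{lem:rho}(c), it lies above the same members of $\{s_i,s_j,s_is_j,s_js_i\}$ before and after the move. This information determines an element of $\langle s_i,s_j\rangle$, so the product is unchanged.

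Let $X_w=\{b\mid w^{-1}w_0\leq\delta(b)\}$. Then $X_1=\{u_\infty\}$, and it remains to prove that $\fkD_kX_w=X_{s_k\circ w}$. Put $s=s_{n-k}$, $v=w^{-1}w_0$, and $v^-=\min(v,vs)=(s_k\circ w)^{-1}w_0$. Choose $\ii$ with $i_N=n-k$, and fix a $k$-string. By Theorem~\ref{thm:lusztig}(b), there is a $z\in S_n$ such that $\delta$ equals $z\circ s$ at the head of the string and equals $z$ on the rest. The lifting property of Bruhat order \cite[Prop.~2.2.7]{BB} gives
\[
v\leq z\circ s\quad\Longleftrightarrow\quad v^-\leq z\quad\Longleftrightarrow\quad v^-\leq z\circ s.
\]
If these conditions hold, then the head lies in $X_w$, and the whole string lies in both $\fkD_kX_w$ and $X_{s_k\circ w}$. Otherwise the string meets neither set.
\end{proof}

\begin{corollary}\label{cor:char}
For every $w\in S_n$ and every reduced word $\ii$ of $w_0$, with $\gamma_m=\e_{p_m}-\e_{q_m}$, one has
\[
\ch\bigl(\Binf_w\bigr)=\sum_{\substack{Z\subseteq[N]\\ w^{-1}w_0\leq\delta_\ii(Z)}}\ \prod_{m\notin Z}\frac{(1+\beta x_{p_m})\,x_{q_m}x_{p_m}^{-1}}{1-x_{q_m}x_{p_m}^{-1}}.
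\]
This rational function is obtained from $\ch(\cB(\infty)_w)$ by replacing each $x_p$ with $y_p=x_p/(1+\beta x_p)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:lusztig}(a), the nonzero values of the coordinate $pq$ contribute
\[
\frac{1+\beta x_q}{1-x_qx_p^{-1}}-1=\frac{(1+\beta x_p)x_q}{x_p-x_q}=\frac{y_q}{y_p-y_q}.
\]
The formula now follows from Theorem~\ref{thm:demazure}. The head of the $k$-string through a classical element is classical, so the classical elements of $\Binf_w$ form $\cB(\infty)_w$. Its character is thus the same sum with $\beta=0$.
\end{proof}

\begin{example}
Take $n=4$ and $w=s_2s_1s_3s_2$, as in \cite[Ex.~4.10]{MS}. Then $w^{-1}w_0=s_1s_3$. The word $\BZL=(3,2,3,1,2,3)$ has roots $34,24,23,14,13,12$, so the Demazure crystal is defined by $a_{14}=0$ and $a_{12}a_{23}a_{34}=0$. With $z_k=y_{k+1}/y_k$, its character is
\[
\frac{1-z_1z_2z_3}{(1-z_1)(1-z_2)(1-z_3)(1-z_1z_2)(1-z_2z_3)}.
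\]
\end{example}

\section{Polyhedral models}\label{sec:poly}

We now ask for which reduced words $\Binf$ embeds into a tensor product of square roots of elementary crystals.

\subsection{Elementary factors}

The next definition asks only that defects be nonnegative and that the defect zero part be the classical infinite $j$-string.

\begin{definition}[Elementary factor]
An \defn{elementary factor of color $j$} is a $\sqgln$-crystal $\cQ$ containing the set $\half\ZZ$, such that every element of $\cQ\setminus\ZZ$ has positive defect, and for $t\in\half\ZZ$ one has
\[
\wt(t)=\ce t\eb_{j+1}-\fl t\eb_j,\qquad\varepsilon_j(t)=t,\qquad f_j(t)=t+\half.
\]
A \defn{model} for a reduced word $\ii$ of $w_0$ is an embedding $\Xi\colon\Binf\hookrightarrow\cQ_1\otimes\cdots\otimes\cQ_N$ with $\Xi(u_\infty)=0\otimes\cdots\otimes0$, where each $\cQ_m$ is an elementary factor of color $i_m$.
\end{definition}

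Factors of the same color need not be isomorphic. We will often use that the weight of $t$ in a factor of color $j$ pairs with $\alpha_{j-1},\alpha_j,\alpha_{j+1}$ to give $\fl t,-2t,\ce t$, respectively.

\begin{example}
Here are three elementary factors with underlying set $\half\ZZ$. For $k\neq j$, each $\varepsilon_k$ not mentioned is $-\infty$, and there are no $k$-arrows besides those listed.
\begin{itemize}
\item The path $\cE_j$ has no further structure.
\item In $\cP_j^+$ one has $\varepsilon_{j+1}(t)=-t$, and $f_{j+1}(t)=t-\half$ for $t\notin\ZZ$. We set $\cP^+_{n-1}=\cE_{n-1}$.
\item In $\cP_j^-$, defined for $j\geq2$, one has $\varepsilon_{j-1}(t)=t-\fl t$, and $f_{j-1}(t)=t-\half$ for $t\in\ZZ$.
\end{itemize}
Up to the sign of $t$, the crystal $\cP^+_j$ is the looped path crystal of \cite[Def.~4.12]{MS}. Loops of color $j-1$ are anticipated in \cite[\S5.3]{MS} for a dual category, but $\cP^-_j$ satisfies \eqref{eq:step} as it stands.
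\end{example}

Give the label $(r,j)$ to the letter $j$ in the segment $(r,r+1,\dots,n-1)$ of $\BZL$. The words in the commutation class of $\BZL$ are then the linear extensions of the partial order generated by
\begin{equation}\label{eq:heap}
(r+1,j+1)<(r,j)<(r,j+1)\qquad(1\leq r\leq j\leq n-2).
\end{equation}
Two incomparable labels whose colors differ by $2$ must have the form $(r,j)$ and $(r+1,j+2)$. For a word $\ii$ in this class, let
\[
D(\ii)=\{(r,j)\mid1\leq r\leq j\leq n-3\text{ and $(r,j)$ is to the left of $(r+1,j+2)$ in $\ii$}\}.
\]
One can pass between two linear extensions by swapping only adjacent labels that they order differently. So $D(\ii)=\emptyset$ exactly on the restricted commutation class of $\BZL$.

\begin{definition}
A reduced word $\ii$ is \defn{admissible} if it is in the commutation class of $\BZL$ and
\[
(r,j)\in D(\ii)\ \text{ and }\ (r+1,j')\in D(\ii)\quad\Longrightarrow\quad j'\geq j+2.
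\]
\end{definition}

\begin{theorem}[Classification of polyhedral models]\label{thm:poly}
Let $\ii$ be a reduced word for $w_0$.
\begin{enumerate}
\item[(a)] The word $\ii$ has a model if and only if it is admissible.
\item[(b)] Suppose $\ii$ is admissible. Let $c_r$ be the least $j$ with $(r,j)\in D(\ii)$, or $n-1$ if there is none. Then $\ii$ has a model whose factor $(r,j)$ is $\cP_j^+$ for $j<c_r$, is $\cE_j$ for $j=c_r$, and is $\cP_j^-$ for $j>c_r$. Its image is the set of $(t_{r,j})\in\HH^N$ with
\[
\fl{t_{r,j}}\geq\fl{t_{r,j+1}}\quad(r\leq j<c_r)\qquad\text{and}\qquad\ce{t_{r,j}}\geq\ce{t_{r,j+1}}\quad(c_r\leq j<n-1).
\]
\item[(c)] The word $\ii$ has a model whose factors are all looped path crystals $\cP^+_j$ if and only if it is in the restricted commutation class of $\BZL$.
\end{enumerate}
\end{theorem}

The case $\ii=\BZL$ of (b) is \cite[Thm.~4.19]{MS}. The proof of the theorem occupies the rest of this section.

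\begin{example}
The word $(3,2,1,3,2,3)$ has $D=\{(1,1)\}$, so it lies outside the restricted class. It has the model
\[
\SetTab_4(\infty)\hookrightarrow\cE_3\otimes\cP_2^+\otimes\cE_1\otimes\cE_3\otimes\cP_2^-\otimes\cP_3^-.
\]
The word $(4,3,2,1,4,3,2,4,3,4)$ is in the commutation class of $\BZL$ but has no model, since $D$ contains $(1,1)$ and $(2,2)$.

Every subset of $\{(r,j)\mid1\leq r\leq j\leq n-3\}$ occurs as $D(\ii)$: sort the labels by $j-2r$ and break ties as required. Subsets in which every $r$ is odd give admissible words. Hence at least $2^{\fl{(n-2)^2/4}}$ restricted commutation classes have models.
\end{example}

\subsection{Construction of the models}

Fix $r\leq c\leq n-1$. For a box $S\subseteq[r,n]$ and $j\in[r,n]$, put $t_j(S)=1$ if $j<\min S$ and $t_j(S)=0$ if $j\geq\max S$. If $\min S\leq j<\max S$, put
\[
t_j(S)=\begin{cases}0&\text{if }j<c\text{ and }j+1\notin S,\\1&\text{if }j>c\text{ and }j\notin S,\\\half&\text{otherwise}.\end{cases}
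\]
For an $r$-row $R$, let $t_j$ be the sum of $t_j(S)$ over its boxes, and let $h_j=t_j-\fl{t_j}$. At most one box of $R$ has $\min S\leq j<\max S$.

\begin{proposition}\label{prop:row}
The map $R\mapsto t_r\otimes\cdots\otimes t_{n-1}$ is an embedding
\[
\Row_r\hookrightarrow\cP^+_r\otimes\cdots\otimes\cP^+_{c-1}\otimes\cE_c\otimes\cP^-_{c+1}\otimes\cdots\otimes\cP^-_{n-1}.
\]
Its image consists of the nonnegative tuples with $\fl{t_j}\geq\fl{t_{j+1}}$ for $j<c$ and $\ce{t_j}\geq\ce{t_{j+1}}$ for $j\geq c$.
\end{proposition}

\begin{proof}
Split $R$ into its letters at most $c$ and its letters greater than $c$. The two parts share a box exactly when $h_c\neq0$. The first part is encoded by the numbers $a_{rq}=t_{q-1}-\fl{t_q}$ for $r<q\leq c$, which are arbitrary in $\HH$. The second is encoded by the numbers $a_q^\dagger=\ce{t_{q-1}}-t_q$ for $c<q\leq n$. Indeed, $a_q^\dagger$ equals $m_q-\half$ if $q$ is a non-maximal element of some box and equals $m_q$ otherwise; this is the alternative encoding in \cite[Rem.~4.11]{MS}. The only constraints are that the last nonzero $a^\dagger_q\in\HH$ is an integer, and that $h_c=0$ if all $a^\dagger_q$ vanish.

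These data and the tuple $t$ determine each other, and the stated inequalities say that $a_{rq}\geq0$ and $a_q^\dagger\geq0$. For a nonnegative tuple and $q\geq c$, the vanishing of all $a_s^\dagger$ with $s>q$ forces $t_q=0$, so the two constraints hold automatically. Hence the map is injective with the stated image.

One checks box by box that $m_q=\ce{t_{q-1}}-\fl{t_q}$ for $q>r$, and that $\fl{t_r}$ counts the boxes with minimum greater than $r$. So weights are preserved. For $k<r$ both crystals have $\varepsilon_k=-\infty$. For $k\geq r$, the finite values in \eqref{eq:nu} come from the factors of colors $k-1$, $k$, $k+1$, and they are
\[
\nu^-=m_{k+1}-a_{rk}\ \ (\text{if }r<k\leq c),\qquad\nu^0=m_{k+1}-h_k,\qquad\nu^+=h_{k+1}\ \ (\text{if }c\leq k\leq n-2).
\]
If $\nu^+>0$ then $k+1$ occurs in $R$, so always $\nu^+\leq\varepsilon_k(R)$. We compare the two crystal structures in three cases.

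Suppose $k$ does not occur in $R$. Then $f_kR=\zero$, and all values are at most $\varepsilon_k(R)=m_{k+1}$. This bound is attained by $\nu^-$ if $k\leq c$ and by $\nu^0$ if $k>c$.

Suppose a box $S$ contains $k$ and $k+1$. Then $\nu^0=m_{k+1}-\half=\varepsilon_k(R)$. When $\nu^-$ is defined it is at most $\nu^0$, with equality exactly when $\min S<k$. So $f_k$ lowers $t_{k-1}$ by $\half$ if $\min S<k\leq c$, and raises $t_k$ by $\half$ otherwise. This is the effect of removing $k$ from $S$.

Finally, suppose the last box $S$ containing $k$ does not contain $k+1$. Then $\varepsilon_k(R)=m_{k+1}$, which exceeds $\nu^-$. If $k<c$ or $k=\max S$, then $\nu^0=m_{k+1}$ and $f_k$ raises $t_k$ by $\half$. Otherwise $m_{k+1}=0$, $\nu^0=-\half$, and $\nu^+=0$, so $f_k$ lowers $t_{k+1}$ by $\half$. In both cases this is the effect of adding $k+1$ to $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}(b)]
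Apply Proposition~\ref{prop:row} to row $r$ with $c=c_r$. By Theorem~\ref{thm:MS}, the tensor product of these maps is a model for $\BZL$ with the stated factors and image. We reach $\ii$ by swapping adjacent factors. In each swap, either the colors differ by at least $3$, or the labels are $(r+1,j+2)$ and $(r,j)$ with $(r,j)\in D(\ii)$. In the second case $j\geq c_r$, and admissibility gives $j+2\leq c_{r+1}$, so $\varepsilon_{j+1}=-\infty$ on both factors.

In either case, whenever $\varepsilon_k$ is finite on one of the two factors, the other has $\varepsilon_k=-\infty$ and has all weights orthogonal to $\alpha_k$. By \eqref{eq:nu}, the swap is an isomorphism.
\end{proof}

Write $\Xi_0$ for the model for $\BZL$ with all $c_r=n-1$. Call an arrow of $\Binf$ \defn{forward} unless it removes a non-minimal element from a box. The proof of Proposition~\ref{prop:row} shows that, under $\Xi_0$, a forward $k$-arrow in row $r$ raises $t_{r,k}$ by $\half$. Any other $k$-arrow in row $r$ lowers $t_{r,k-1}$ by $\half$.

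\subsection{Words outside the commutation class}

From now on, let $\Xi$ be an arbitrary model for a reduced word $\ii$. For $t\in(\half\ZZ)^N$, the values $\nu_k^m(t)$ at positions of color $k$ depend only on $t$ and $\ii$, and they are unaffected by commutations. Let $p_k(t)$ be the leftmost position of color $k$ maximizing these values. If $f_k$ acts on a factor of color $k$, then it adds $\half$ in position $p_k(t)$.

\begin{lemma}\label{lem:classical}
If $b$ is classical, then $t=\Xi(b)$ lies in $\ZZ^N$, and both arrows $b\to f_kb\to f_k^2b$ act in position $p_k(t)$.
\end{lemma}

\begin{proof}
We induct along the operators $f_k^2$, starting from $u_\infty$. Suppose $t\in\ZZ^N$. Defects in each factor are nonnegative. So the first arrow raises the defect of some factor, and the second lowers the defect of the same factor. That factor ends at an integer and its weight has changed by $-\alpha_k$, so it has color $k$.
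\end{proof}

\begin{proposition}\label{prop:class}
The word $\ii$ is in the commutation class of $\BZL$.
\end{proposition}

\begin{proof}
Suppose not. Let $\jj$ be the longest prefix of $\ii$ that is also a prefix of a word $\ii_0$ in that class, and let $k$ be the next letter of $\ii$. Let $N_j$ count the letters $j$ in $\jj$, with $N_0=0$. The order ideals of \eqref{eq:heap} are described by $N_{j-1}\leq N_j\leq N_{j-1}+1$ for $j\in[n-1]$. By maximality, either $N_k=N_{k-1}+1$, or $k\leq n-2$ and $N_{k-1}=N_k=N_{k+1}$.

In the first case, let $(r,k)$ be the last letter $k$ in $\jj$. It is followed in $\jj$ by no letter $k-1$, and by no letter $k+1$ other than possibly $(r,k+1)$. Acting on positions in one-line notation, the letter $(r,j)$ exchanges the values $r$ and $n+r-j$. So the product $w$ of $\jj$ has $w(k)=n+r-k$ and $w(k+1)\in\{r,n+r-k-1\}$. Then $w(k)>w(k+1)$, which is impossible as $\ii$ is reduced.

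Hence $N_{k-1}=N_k=N_{k+1}=k-r$ for some $r\in[k]$. This means that $\jj$ contains the labels $(r,j)$ for $j<k$ and $(r+1,j)$ for $j\leq k$, but contains neither $(r,k)$ nor $(r+1,k+1)$. Let
\[
b=f_{k-1}^4\cdots f_r^4\,f_k^2\cdots f_{r+1}^2\,u_\infty,
\]
which is $u_\infty$ if $r=k$. This element is obtained from $u_\infty$ by appending one box $\{k+1\}$ to row $r+1$ and two boxes $\{k\}$ to row $r$.

Arrange the coordinates of $\Xi_0$ along $\ii_0$. For a tuple supported on $\jj$, the values $\nu_j^m$ at positions of color $j$ inside $\jj$ are the same for $\ii$ and $\ii_0$, and those beyond $\jj$ are zero. Under $\Xi_0$, all operators defining $b$ act inside $\jj$. By Lemma~\ref{lem:classical} they act in the same positions under $\Xi$, so both maps send $b$ to the same tuple $t$ supported on $\jj$.

Under $\Xi_0$, the operators $f_k$ and $f_{k+1}$ act on $b$ at $(r,k)$ and $(r+1,k+1)$, which lie beyond $\jj$. Thus $\varepsilon_k(b)=\varepsilon_{k+1}(b)=0$, and the values at positions of these colors inside $\jj$ are negative. For the word $\ii$ it follows that $m=p_k(t)$ is the position just after $\jj$, and that $m'=p_{k+1}(t)>m$.

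Raising $t_m$ lowers the values $\nu_{k+1}^l$ for $l<m$ and fixes those for $l>m$. So $\Xi(f_{k+1}f_k^2b)$ is obtained from $t$ by putting $1$ in position $m$ and $\half$ in position $m'$. In the other order, $f_{k+1}$ changes the weight of factor $m'$ by $\eb_{k+2}$, so it fixes $\nu_k^l$ for all $l\leq m$. It also fixes $\varepsilon_k$, because it changes only the entry $a_{r+1,k+2}$ of the array of $b$. Hence the next two $k$-arrows act in position $m$, just as they do for $b$. We conclude that
\[
\Xi(f_k^2f_{k+1}b)=\Xi(f_{k+1}f_k^2b).
\]
But the new letter $k+2$ lies in row $r+1$ of $f_k^2f_{k+1}b$ and in row $r$ of $f_{k+1}f_k^2b$. This contradicts the injectivity of $\Xi$.
\end{proof}

\subsection{Words inside the commutation class}

We can now index the factors of $\Xi$ by labels $(r,j)$. Call $b$ \defn{standard} if $\Xi(b)$ and $\Xi_0(b)$ agree at every label. By Lemma~\ref{lem:classical}, classical elements are standard.

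\begin{lemma}\label{lem:squeeze}
If a directed path of forward arrows has standard endpoints, then all of its elements are standard.
\end{lemma}

\begin{proof}
Suppose a factor of color $j$ has value $t$ at the start and $t'\geq t$ at the end. Its weight changes by $d\,\eb_{j+1}-d'\,\eb_j$, where $d,d'\geq0$ and $d+d'=2(t'-t)$. By \eqref{eq:step}, at least $d+d'$ arrows act on it under $\Xi$. Using $\Xi_0$, we see that these lower bounds add up to the length of the path, so each one is attained. Every arrow acting on this factor therefore changes its weight by $\eb_{j+1}$ or $-\eb_j$, and so is a $j$-arrow. Hence each $k$-arrow of the path acts in position $p_k$ under both $\Xi$ and $\Xi_0$.
\end{proof}

For a box $S\subseteq[r,n]$, let $T_r(S)$ be obtained from $u_\infty$ by appending $S$ to row $r$. If $k\in S$ and $k<n$, then $f_k$ acts on this box. Lemma~\ref{lem:squeeze} applies to the path of boxes
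\[
\{j\}\to\{j,j+1\}\to\{j,j+1,j+2\}\to\{j+1,j+2\}\to\{j+2\}
\]
for $r\leq j\leq n-2$. So $T_r([j,j+2])$ is standard, and its only non-integer coordinates are $t_{r,j}=t_{r,j+1}=\half$. Now consider the $2$-cycle
\begin{equation}\label{eq:cycle}
T_r([j,j+2])\xrightarrow{\ j+1\ }T_r(\{j,j+2\})\xrightarrow{\ j\ }T_r([j,j+2]).
\end{equation}
Both arrows act on the same factor. The first lowers the defect, so that factor is $(r,j)$ or $(r,j+1)$. Accordingly, $T_r(\{j,j+2\})$ has $(t_{r,j},t_{r,j+1})$ equal to $(0,\half)$ or $(\half,1)$ under $\Xi$. In the first case it is standard. In the second case we call $(r,j)$ \defn{twisted}.

\begin{lemma}\label{lem:twist}
Let $1\leq r\leq j\leq n-3$.
\begin{enumerate}
\item[(a)] If $(r,j)$ is twisted, then $(r,j+1)$ is twisted.
\item[(b)] If $(r,j)\in D(\ii)$, then $(r+1,j+1)$ is not twisted.
\item[(c)] If $(r,j)\in D(\ii)$, then $(r,j)$ is twisted.
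\end{enumerate}
\end{lemma}

\begin{proof}
In boxes and arrow labels we write $1,2,3,4$ for $j,j+1,j+2,j+3$, and we write boxes as words.

\smallskip
\emph{Part (a).} Along the path
\[
T_r(13)\xrightarrow3T_r(134)\xrightarrow3T_r(14)\xrightarrow1T_r(124)\xrightarrow1T_r(24),
\]
the weight changes by $\eb_{j+3}$, $-\eb_{j+2}$, $\eb_{j+1}$, $-\eb_j$ in turn. Suppose $(r,j)$ is twisted and $(r,j+1)$ is not. Then factor $(r,j+1)$ goes from $1$ to $0$, so its weight changes by $\eb_{j+1}-\eb_{j+2}$. Thus exactly the second and third arrows act on it. But the second arrow would make its defect negative.

\smallskip
\emph{Part (b).} Suppose $(r+1,j+1)$ is twisted. By \eqref{eq:cycle}, the element $1$ of factor $(r+1,j+2)$ has an outgoing $(j+1)$-arrow, so $K=\varepsilon_{j+1}(1)$ is finite in that factor. Let $b$ be the classical element whose only nonzero entries are $a_{r+1,j+3}=1$ and $a_{r,j+3}=M$. Then $\varepsilon_{j+1}(b)=0$ and $t_{r+1,j+2}=1$. Since $(r,j)\in D(\ii)$, the only nonzero coordinates to the right of $(r+1,j+2)$ are $t_{r,j+1}=t_{r,j+2}=M$. So the value of $\nu_{j+1}$ at $(r+1,j+2)$ is $K+M$. This exceeds $\varepsilon_{j+1}(b)$ for large $M$, which is impossible.

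\smallskip
\emph{Part (c).} Let $[S,S'\,|\,U]$ be obtained from $u_\infty$ by appending the boxes $S,S'$ to row $r$ and the box $U$ to row $r+1$. For the elements below, $f_k$ acts on row $r$ if $\varphi_k$ of that row exceeds $\varepsilon_k$ of row $r+1$, and it acts on row $r+1$ otherwise. This gives three paths of forward arrows:
\begin{gather}
[1,1|24]\xrightarrow{1,2}[1,123|24]\xrightarrow{1,2}[1,3|24]\xrightarrow{2,2}[1,3|34]\xrightarrow{3,3}[1,34|4],\label{eq:p1}\\
[1,13|24]\xrightarrow{2,2}[1,13|34]\xrightarrow{3,3}[1,134|4]\xrightarrow{1}[1,1234|4]\xrightarrow{1,2}[1,34|4],\label{eq:p2}\\
[1,34|4]\xrightarrow{1,1}[2,34|4]\xrightarrow{2,2}[3,34|4]\xrightarrow{3}[3,4|4].\label{eq:p3}
\end{gather}
Here a double label stands for two arrows, taken from left to right.

By (b), the element $T_{r+1}(24)$ is standard. Applying $f_r^4,\dots,f_{j-1}^4$ in turn leads from it to $[1,1|24]$ by forward arrows. Following \eqref{eq:p1} and \eqref{eq:p3}, we then reach a classical element. By Lemma~\ref{lem:squeeze}, the elements $b_1=[1,123|24]$ and $[1,34|4]$ are standard.

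Let $b_0=T_r(123)$ and $b_2=[1,1234|4]$. Each of $b_0,b_1,b_2$ has $\varepsilon_{j+1}=\half$, and $f_{j+1}$ removes $j+1$ from the last box of its row $r$. Let $K=\varepsilon_{j+1}(\half)$ in factor $(r,j)$. Since $(r,j)\in D(\ii)$, for any $b_i$ that is standard the value of $\nu_{j+1}$ at $(r,j)$ is
\begin{equation}\label{eq:value}
K+2t_{r,j+1}-\fl{t_{r,j+2}}-\fl{t_{r+1,j+2}}=\begin{cases}K+1&\text{for $b_0$ and $b_1$},\\K&\text{for }b_2.\end{cases}
\end{equation}

Suppose $(r,j)$ is not twisted. Then $f_{j+1}$ acts on $b_0$ at $(r,j)$, so $K+1=\half$. Hence $f_{j+1}$ acts on $b_1$ weakly to the left of $(r,j)$. It lowers the defect, and all coordinates of $b_1$ strictly to the left of $(r,j)$ are integers, so it acts at $(r,j)$. Thus $[1,13|24]$ is standard. By Lemma~\ref{lem:squeeze} applied to \eqref{eq:p2}, both $b_2$ and $f_{j+1}b_2=[1,134|4]$ are standard. They differ at $(r,j)$, so $f_{j+1}$ acts there, and \eqref{eq:value} gives $K=\half$. This contradicts $K+1=\half$.
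\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}(a) and (c)]
Part (b) gives both sufficiency statements. Conversely, suppose $\ii$ has a model. Then it is in the commutation class of $\BZL$ by Proposition~\ref{prop:class}. Suppose $D(\ii)$ contains $(r,j)$ and $(r+1,j')$ with $j'\leq j+1$. By Lemma~\ref{lem:twist}(c) the label $(r+1,j')$ is twisted, and by Lemma~\ref{lem:twist}(a) so is $(r+1,j+1)$. This contradicts Lemma~\ref{lem:twist}(b), so $\ii$ is admissible.

If all factors are looped path crystals, then no factor of color $j+1$ has a $j$-arrow. By \eqref{eq:cycle} no label is twisted, and Lemma~\ref{lem:twist}(c) gives $D(\ii)=\emptyset$.
\end{proof}

\section{Failure of locality}\label{sec:limits}

Each transition map $L_{\ii'}\circ L_\ii^{-1}$ is an explicit product of moves $\rho^{\pm1}$. Classically, a single move suffices whenever $\ii$ and $\ii'$ differ by one braid move. The crystal $\Binf$ does not allow this, however the parameterizations are chosen.

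\begin{proposition}\label{prop:nonlocal}
Let $n\geq4$. Let $\ii$ and $\ii'$ be reduced words for $w_0$ that differ by a braid move in their last three letters, with $\prec$ beginning $23,24,34$ for $\ii$ and $34,24,23$ for $\ii'$. Suppose $L,L'\colon\Binf\to\HH^N$ are bijections satisfying Theorem~\ref{thm:lusztig}(a) and (b) for $\ii$ and $\ii'$, respectively. Then $L'\circ L^{-1}$ is not the product of a map on the coordinates $23,24,34$ with the identity on the others.
\end{proposition}

\begin{proof}
Suppose it is. Then both $f_2$ and $f_3$ act on $L(b)$ through maps of these three coordinates alone. Let $b$ be the classical element whose only nonzero entries are $a_{12}=a_{23}=1$. It has weight $-\alpha_1-\alpha_2$ and $\varepsilon_2(b)=0$, so the three coordinates of $L(b)$ vanish. They also vanish for $u_\infty$.

Now $f_2f_3b=f_3f_2b$, since both have nonzero entries $a_{12}=1$, $a_{23}=\frac32$, and $a_{24}=\half$. It follows that $f_2f_3u_\infty=f_3f_2u_\infty$. But the left side has $a_{34}=\half$ and the right side has $a_{34}=0$.
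\end{proof}

Lemma~\ref{lem:star} describes $L_\BZL(\SetTab_n(\lambda))$ by inequalities in floors and ceilings. For other words, our results describe this set only through the transition maps, and we do not know a closed form.

\begin{problem}
Describe $L_\ii(\SetTab_n(\lambda))$ directly in terms of the wiring diagram of an arbitrary reduced word $\ii$.
\end{problem}

\end{document}
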